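# Limiting fluxes and condensation of magnetic helicity in the first-order theory of helical magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order field theory of helical magnetohydrodynamics (MHD) gives closed equations for the kinetic and magnetic spectra. Its fluxes have so far been obtained from assumed power laws or by numerical integration. We determine them exactly in the limit of small resistivity $\eta$, with no assumption on the spectra. Energy and magnetic helicity are injected at rates $\varepsilon$ and $\varepsilon_H$, the lowest wavenumber is $k_0$, and the magnetic Prandtl number is bounded below. We prove that all the injected helicity flows backward and condenses at $k_0$. The large-scale magnetic field receives the power $k_0|\varepsilon_H|$, and at bounded Prandtl number the remainder $\varepsilon-k_0|\varepsilon_H|$ cascades forward. From a weak seed the magnetic energy grows as $(|\varepsilon_H|/2\eta k_0)(1-e^{-2\eta k_0^2t})$. The result covers all steady states and time-dependent solutions, and Kolmogorov, Alfvén and constant relaxation times. The main step is an entropy inequality which shows that every recurrent ideal state of finite enstrophy is a single helical shell. These are theorems about the closure equations, not about the MHD equations themselves.

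## I. Introduction

Magnetic fields in stars and galaxies are often ordered on scales larger than those of the motions that sustain them. A standard explanation is the inverse cascade of magnetic helicity, proposed by Frisch et al. [1] on the basis of absolute equilibrium. Pouquet et al. [2] found this cascade by integrating the eddy-damped quasi-normal Markovian (EDQNM) equations numerically. Brandenburg [3] simulated the helical dynamo, and explained its slow saturation by a helicity balance for a fully helical field at the scale of the box.

Verma [4] computed the fluxes of helical MHD to first order in perturbative field theory. He inserted Kolmogorov spectra with constant relative helicities, and evaluated the resulting integrals numerically. He found a backward flux of magnetic helicity and a helical energy flux into the large-scale magnetic field, and built a dynamo model on these fluxes. The spectra in that calculation are an input, and are not shown to solve the equations.

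Later work has refined the picture. Müller et al. [5] compared simulated spectra with closure estimates. Linkmann et al. [6] showed that an isolated magnetic helical mode is unstable to modes of the same helicity and lower wavenumber. Linkmann and Dallas [7] observed that part of the injected helicity moves forward, and suggested that this part vanishes at large magnetic Reynolds number. Bermudez and Alexakis [8] bounded the inverse helicity flux of a mechanically forced dynamo. The most recent EDQNM study of the dynamo [9] treats the nonhelical case.

Rigorous statements about the cascade have been conditional. Berger's inequality [10] makes the resistive loss of helicity small if the magnetic energy is $o(1/\eta)$. The dual-cascade laws of two-dimensional turbulence are proved under a similar hypothesis [11]. Such a hypothesis is needed because the conservation laws also allow helicity to pile up, and be dissipated, at the forcing scale. Cascades and condensation have been proved for wave kinetic equations [12–14], but the interactions there are resonant and have a different structure. We know of no proof of the inverse helicity cascade in a spectral closure of three-dimensional MHD.

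In this paper we give such a proof for the first-order theory of Ref. [4]. The limiting fluxes have the values that the arguments of Refs. [1,3] suggest. What is new is that every solution is shown to attain them, with no hypothesis on its spectrum, its energy or the locality of its interactions. As in Ref. [4], the turbulence is homogeneous and isotropic, the mean field and the cross helicity vanish, and the relaxation rates are prescribed.

The paper is arranged as follows. In Sec. II we set up the equations and calculate the limiting fluxes. Section III applies the result to the growth of the large-scale field, and Sec. IV gives our conclusions. Two technical calculations are placed in the appendices.

## II. First-order theory of helical magnetohydrodynamics

The incompressible MHD equations are
$$
\partial_t\mathbf u=\mathbf u\times(\nabla\times\mathbf u)+(\nabla\times\mathbf b)\times\mathbf b-\nabla p+\nu\nabla^2\mathbf u+\mathbf f_u,\qquad
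\partial_t\mathbf b=\nabla\times(\mathbf u\times\mathbf b)+\eta\nabla^2\mathbf b+\mathbf f_b,
$$
with $\nabla\cdot\mathbf u=\nabla\cdot\mathbf b=0$. We expand both fields in eigenfunctions of the curl [15,6]. A *mode* is a field label, $u$ or $b$, together with a curl eigenvalue $K=\pm k$, where $k_0\le k\le k_N$. Modes are denoted by $1,2,3$, and $\int d1$ means a sum over the label and an integral over $K_1$.

### A. Spectral equations

A triad consists of three velocity modes, or of two magnetic modes and one velocity mode. Its wavenumbers form a triangle, whose area we call $A$. Projection on the curl eigenfunctions gives $\partial_tz_1^*=g\,c_1z_2z_3$ and its cyclic permutations for the amplitudes $z_i$. Here
$$
(c_1,c_2,c_3)=\begin{cases}(K_2-K_3,\;K_3-K_1,\;K_1-K_2)&\text{for }(u,u,u),\\ (K_1,\;-K_2,\;K_2-K_1)&\text{for }(b,b,u),\end{cases}
\tag{1}
$$
and $|g|^2=A^2(K_1+K_2+K_3)^2/(2k_1^2k_2^2k_3^2)$. Only the products $c_ic_j$ will be needed.

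To first order in perturbation, with exponentially decaying Green's and correlation functions, the triad changes the variance $x_1=\langle|z_1|^2\rangle$ at the rate
$$
2\theta|g|^2c_1\,(c_1x_2x_3+c_2x_3x_1+c_3x_1x_2).
$$
We take the relaxation time to be
$$
\theta=\frac{\tau}{a_1k_1^\sigma+a_2k_2^\sigma+a_3k_3^\sigma},\qquad 0\le\sigma\le1,
\tag{2}
$$
where $a_i$ is one of two positive constants $a_u,a_b$, according to the label. The choice of Ref. [4] is $\sigma=2/3$, with $a_u,a_b$ the renormalized parameters $\nu^*,\eta^*$. The case $\sigma=1$ is an Alfvén time. The case $\sigma=0$ is the constant time of the Markovian random coupling model [16].

Let $E=(E_u,E_b)$ be the energy spectrum over the modes, with density $2\pi k^2x$. We allow $E$ to be any finite nonnegative measure, since a condensate is a delta function. The sum over triads becomes $(2\pi/k_1)\int k_2k_3\,dk_2\,dk_3$, and we obtain
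$$
\partial_tE=\tau\big(S[E]\,dK-L[E]\,E\big)+F\,dK-2\nu_iK^2E,
\tag{3}
$$
where $\nu_u=\nu$, $\nu_b=\eta$, and
$$
S(1)=\frac12\iint w\,c_1^2\,\frac{E(d2)E(d3)}{k_2^2k_3^2},\qquad
L(1)=-\frac1{k_1^2}\int\frac{E(d3)}{k_3^2}\int w\,c_1c_2\,d2,
\tag{4}
$$
$$
w=\frac{A^2(K_1+K_2+K_3)^2}{k_1k_2k_3\,(a_1k_1^\sigma+a_2k_2^\sigma+a_3k_3^\sigma)}.
\tag{5}
$$
We set $w=0$ for triples that are not triads. The kernel $w$ is continuous and symmetric, and it is positive on nondegenerate triangles.

The forcing spectra $F_u,F_b\ge0$ are bounded and supported in $k_-\le k\le k_+$, with $k_->k_0$. The magnetic helicity and the injection rates are
$$
H_M=\int\frac{E_b(dK)}{K},\qquad \varepsilon=\int(F_u+F_b)\,dK,\qquad \varepsilon_H=\int\frac{F_b}{K}\,dK .
$$

For a test function $\varphi$, relabelling the modes gives
$$
\int\varphi\,(S\,dK-LE)=\frac12\iint\frac{E(d2)E(d3)}{k_2^2k_3^2}\int w\,c_1\sum_{i=1}^3c_i\varphi_i\,d1 .
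\tag{6}
$$
By Eq. (1) the sum vanishes for $\varphi=1$. It also vanishes when $\varphi$ is $1/K$ on magnetic modes and zero on velocity modes. The nonlinear terms therefore conserve energy and magnetic helicity.

For finite $k_N$, Eq. (3) is an ordinary differential equation on the space of measures, with a bounded quadratic right side. It preserves positivity because $S,F\ge0$, and the energy balance makes its solutions global.

Steady states also exist. Consider the nonnegative measures of mass at most $\varepsilon/[2k_0^2\min(\nu,\eta)]$. A sufficiently short Euler step of Eq. (3) maps this convex, weakly compact set continuously into itself. The Schauder–Tychonoff theorem gives a fixed point.

### B. Energy and helicity fluxes

Let $\Pi(k)$ and $\Pi_H(k)$ be the nonlinear fluxes of total energy and of magnetic helicity out of the sphere of radius $k$. Let $P_b(k)$ be the net nonlinear power received by the magnetic modes inside this sphere.

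We first note why assumed spectra cannot settle the direction of $\Pi_H$. Following Ref. [4], take constant relative helicities, so that the densities of $E_b/K^2$ and $E_u/K^2$ are $B_k(1\pm r_M)$ and $U_k(1\pm r_K)$. Summing Eq. (3) over the three signs gives
$$
\begin{aligned}
\Pi_H(k_c)=8\int_{k>k_c>p}dk\,dp\,dq\,\frac{\theta A^2}{kpq}\Big\{&2r_M\,kp\,U_q(kB_p-pB_k)+2r_K\,q\,U_q(k^2B_p-p^2B_k)\\
&-r_M(k-p)\big[(k+p)^2+q^2\big]B_kB_p\Big\}.
\end{aligned}
\tag{7}
$$
Suppose that $r_K=0$, $r_M>0$ and $B_k$ is decreasing. The first term is then positive and the last is negative. On a fixed range of wavenumbers the flux is forward if $U/B$ is large, and backward if $U/B$ is small. The direction depends on the spectra that the dynamics selects.

We therefore study the solutions of Eq. (3) along any sequence of parameters for which
$$
\nu/\eta\ge P_0,\qquad \nu\eta/\tau\to0,\qquad k_N\to\infty .
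\tag{8}
$$
The constant $P_0\in(0,1]$ is arbitrary, and $k_0,F,\sigma,a_u,a_b$ are fixed. For fixed $\tau$ and bounded $\nu$, the second condition holds whenever $\eta\to0$. It also holds for $\tau\propto\eta^{1/2}$, which is the Alfvén scaling for a field of energy $1/\eta$. We put
$$
Z=2\eta E,\qquad \xi=2\eta t .
$$

**Theorem 1.** *Take any solutions of Eq. (3) along a sequence (8), such that the mass of $Z(0)$ is bounded and $2\eta H_M(0)\to h_0$. If $F_b=0$, assume that $h_0=0$. Define*
$$
h(\xi)=h_0e^{-k_0^2\xi}+\frac{\varepsilon_H}{k_0^2}\big(1-e^{-k_0^2\xi}\big).
\tag{9}
$$

*(i) The helicity $2\eta H_M$ tends to $h$, locally uniformly in $\xi$, and*
$$
2\eta E_b\to k_0|h|\,\delta(K-k_0\,\mathrm{sgn}\,h).
\tag{10}
$$
*Moreover $2\eta E_u\to0$ where $h\ne0$. The last two limits hold in $L^1_{\rm loc}(d\xi)$, against every continuous test function that is $O(k)$.*

*(ii) For every $k>k_0$,*
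$$
\Pi_H(k)\to-\int_{|K|>k}\frac{F_b}{K}\,dK .
\tag{11}
$$

*(iii) Let $\varepsilon_H\neq0$ and $h_0\varepsilon_H\ge0$. Then $P_b(k)\to k_0|\varepsilon_H|$ for $k_0<k<k_-$. If $\nu/\eta$ is also bounded above, then for every $k>k_0$,*
$$
\Pi(k)\to\int_{|K|\le k}(F_u+F_b)\,dK-k_0|\varepsilon_H| .
\tag{12}
$$

*The fluxes converge as distributions in $\xi>0$, that is, after averaging with any smooth weight on the resistive time scale.*

The limits are collected in Table I. The forward energy flux is strictly positive, because $|\varepsilon_H|\le\varepsilon/k_-$.

When $F_b\ne0$ the theorem applies to every sequence of steady states. Their scaled mass is at most $\varepsilon/(P_0k_0^2)$, and Eq. (9) is constant only for $h_0=\varepsilon_H/k_0^2$. No time average is needed in this case.

The global balances alone do not give the theorem. They are satisfied by a condensate at any wavenumber between $k_0$ and $\varepsilon/|\varepsilon_H|$, and by many broad spectra as well. The next two subsections exclude these alternatives.

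### C. Ideal states of finite enstrophy

In this subsection we choose units with $k_0=1$, take $k_N=\infty$, and consider the ideal equation
$$
\partial_sZ=S[Z]\,dK-L[Z]\,Z .
\tag{13}
$$
We call $\Omega=\int K^2Z$ the enstrophy. It includes both vorticity and current.

Appendix A shows that $S$ and $L$ are continuous functions of the mode. For $Z$ of mass at most $M_0$ and for bounded $k_1$, they satisfy
$$
S(1)\le CM_0^2,\qquad |L(1)|\le C\int k\,Z\le C(M_0\Omega)^{1/2}.
\tag{14}
$$
A weak solution with $\Omega$ locally integrable in time therefore obeys
$$
Z(s)=e^{-\int_0^sL}Z(0)+\Big(\int_0^se^{-\int_{s'}^sL}S(s')\,ds'\Big)dK .
\tag{15}
$$

We say that modes 2 and 3 *feed* mode 1 if $wc_1^2>0$. If 2 and 3 lie in the support of $Z$, then $S(1)>0$.

**Lemma 1.** *Starting from two distinct modes, every velocity mode is reached by finitely many feedings. If one of the two is magnetic, every mode is reached.*

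*Proof.* Let the two wavenumbers be $p$ and $q$, and put $k=\max(p,q)$. If the labels differ, the two modes feed $(b,k)$ and $(b,-k)$. We may therefore assume that the labels agree. The two modes then feed $(u,k)$ and $(u,-k)$. This pair feeds every velocity mode with wavenumber below $2k$, and repetition gives all velocity modes. Finally, a magnetic mode of wavenumber $p$ and the mode $(u,\max(p,k'))$ feed $(b,\pm k')$, for any $k'$. ∎

**Theorem 2.** *Let $Z(s)$, $s\ge0$, be a stationary random process of nonnegative measures of mass at most $M_0$. Suppose that its paths are weak solutions of Eq. (13), and that $\mathbb E\,\Omega<\infty$. Then, almost surely, $Z(0)$ is carried by at most one mode.*

The reason is similar to that behind Batchelor's spectrum [17]. Large scales make the small-scale spectrum diffuse in $\log k$. This prevents the variance per Fourier mode from falling faster than $k^{-4}$, whereas finite enstrophy requires about $k^{-5}$. To prove this we localize the entropy $\int k^2\log x\,dk$, whose production is nonnegative in Markovian closures [18].

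*Proof.* **Positivity.** By Eq. (15) the support of $Z(s)$ can only grow. Consider the events that the support contains two modes, and that $Z_b\neq0$. Both increase with $s$ and have constant probability, so they are almost surely independent of $s$.

Suppose that the first event has positive probability. Conditioning on an invariant event preserves the hypotheses. We may thus assume that the support always contains two modes, and that $Z_b$ is either always zero or never zero. In the first case only the velocity modes are called *active*, and in the second case all modes are. From now on, mode integrals run over active modes.

Let $k^2X$ be the density of the absolutely continuous part of $Z$. By Lemma 1 and Eq. (15), $S>0$ on active modes for $s>0$. Hence $X$ is bounded below by a positive number on each compact set of active modes. By stationarity this also holds at $s=0$.

**Entropy balance.** For almost every active mode, Eq. (15) gives
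$$
\partial_s\log X=\frac{S}{k^2X}-L .
$$
The variables $\log X(0)$ and $\log X(1)$ have the same law, and their difference has an integrable negative part. The difference therefore has mean zero. To see this, clip both variables to $[-m,m]$ and let $m\to\infty$. It follows that $\mathbb E[S/X-k^2L]=0$.

We multiply by $f^2$, where $f(k)\ge0$ has compact support, and integrate over modes. In $S$ we keep only the absolutely continuous part of the partner with the larger wavenumber. We further restrict to the region $\mathcal N=\{k_1,k_2>4k_3\}$. The discarded terms are nonnegative, so
$$
0\ge\mathbb E\int\Psi(3)\,Z(d3),\qquad
\Psi(3)=\frac1{k_3^2}\iint w\Big[\mathbf 1_{\mathcal N}\,c_1^2\frac{X_2}{X_1}+c_1c_2\Big]f_1^2\,d1\,d2 .
\tag{16}
$$

**Choice of the weight.** Appendix B proves the following lemma.

**Lemma 2.** *There are constants $c_*,C_*>0$, depending only on $\sigma,a_u,a_b$, with the following property. For every $R\ge1$ there is a $\Lambda_1$ such that, whenever $T=\log(\Lambda_2/\Lambda_1)\ge1$, there is a deterministic weight $f$ for which*
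$$
\Psi(3)\ge-C_*k_3^2\,T\qquad\text{for all active modes }3.
\tag{17}
$$
*If in addition $k_3\le R$, and $X\ge e^{-m}$ on $|k-\Lambda_1|\le R$ for some $m\geq0$, then*
$$
\Psi(3)\ge k_3^2\,\big[c_*T-C_*(1+m+Y)\big],\qquad Y=\Lambda_2^5\int_{|k_1-\Lambda_2|\le R}X\,d1 .
\tag{18}
$$

Fix $R$ and $m$. Let $\mathcal G$ be the event that $X\ge e^{-m}$ on $|k-\Lambda_1|\le R$, and put $\Omega_R=\int_{k\le R}K^2Z\le R^2M_0$.

There are arbitrarily large $\Lambda_2$ with $\mathbb EY\le1$. Otherwise $\mathbb E\int_{|k-\Lambda_2|\le R}k^4X$ would exceed a multiple of $1/\Lambda_2$ for all large $\Lambda_2$, and integration over $\Lambda_2$ would give $\mathbb E\Omega=\infty$.

For such $\Lambda_2$, Eqs. (16)–(18) yield
$$
c_*T\,\mathbb E[\Omega_R\mathbf 1_{\mathcal G}]\le C_*T\,\mathbb E[\Omega-\Omega_R\mathbf 1_{\mathcal G}]+C_*R^2M_0(2+m).
$$
Divide by $T$ and let $\Lambda_2\to\infty$. Then let $m\to\infty$, so that the probability of $\mathcal G$ tends to one. We obtain
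$$
c_*\,\mathbb E\,\Omega_R\le C_*\,\mathbb E[\Omega-\Omega_R].
$$
As $R\to\infty$ this gives $\mathbb E\Omega=0$, which is a contradiction. ∎

### D. Calculation of the limiting fluxes

We now prove Theorem 1. The limit is unique, so we may pass to subsequences freely.

Put $\lambda=4\eta^2/\tau$ and $s=\xi/\lambda$. Equation (3) becomes
$$
\partial_sZ=(S[Z]+\lambda F)\,dK-\tilde LZ,\qquad \tilde L=L[Z]+\lambda\frac{\nu_i}{\eta}K^2 .
\tag{19}
$$
By Eq. (8), both $\lambda$ and $\lambda\nu/\eta$ tend to zero. Let $e_n$ and $h_n$ be the mass and the helicity of $Z$ for the $n$-th member of the sequence. They satisfy
$$
\frac{de_n}{d\xi}=\varepsilon-\int\frac{\nu_i}{\eta}K^2Z,\qquad \frac{dh_n}{d\xi}=\varepsilon_H-\int KZ_b .
\tag{20}
$$
The first equation gives $e_n\le M_0$ for all times, and $\int_0^\Xi\Omega\,d\xi\le C_\Xi$ for each $\Xi$. Both bounds are uniform in $n$.

The function $e_n-\varepsilon\xi$ is nonincreasing, and $dh_n/d\xi$ is bounded in $L^2(0,\Xi)$. We may therefore assume that $e_n\to e$ pointwise and $h_n\to h$ locally uniformly. The function $h$ has yet to be identified with Eq. (9).

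**Step 1: the spectrum collapses onto one mode.** We use the Krylov–Bogoliubov construction. Choose a starting time uniformly in $0\le\xi\le\Xi$, and follow $Z$ from there in the fast time $s$. This defines a random path in the set of measures of mass at most $M_0$. That set is compact and metrizable for convergence against compactly supported continuous functions. At each fixed $s$, the mean enstrophy is bounded uniformly for large $n$.

For such a test function $\varphi$, Eq. (14) bounds the derivative of $\int\varphi Z$ in mean square. The laws of the paths are therefore tight. A shift by $s$ changes the law by at most $2\lambda s/\Xi$ in total variation, so any limit is stationary. Its mean enstrophy is finite by Fatou's lemma.

By Appendix A, the nonlinear term (6) is a quadratic form in $Z$ whose kernel is continuous and $O(k_2+k_3)$. Cutting this kernel off at wavenumber $R$ changes the form by at most $CM_0\Omega/R$. The truncated form is continuous in $Z$, and is independent of $k_N$ once $k_N$ is large. Letting $n\to\infty$ and then $R\to\infty$ shows that the limit solves Eq. (13).

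Theorem 2 now applies. The distance from $Z(\xi)$ to the closed set of measures carried by at most one mode tends to zero, in measure with respect to $d\xi$.

We have $\Omega\le1/\delta$ outside a set of times of measure $C_\Xi\delta$. Mass and helicity therefore pass to the limit. A measure on one mode with mass $e$ and helicity $h\ne0$ is magnetic, and sits at $K_*=e/h$. If $h=0$, its magnetic part is zero. Thus
$$
Z\to e\,\delta_{(b,K_*)}\ \text{ where }h\ne0,\qquad Z_b\to0\ \text{ where }h=0 .
\tag{21}
$$
The convergence holds in measure against continuous functions that are $O(k)$. It also holds in $L^1(d\xi)$, because $\int kZ$ is bounded in $L^2(d\xi)$.

Equation (20) now gives
$$
h'=\varepsilon_H-K_*^2h\ \text{ where }h\ne0,\qquad h'=\varepsilon_H\ \text{ almost everywhere where }h=0 .
\tag{22}
$$
If $F_b=0$ and $h_0=0$, then $|h|$ cannot increase, so $h\equiv0$ and part (i) is proved. In Steps 2 and 3 we assume that $F_b\ne0$.

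**Step 2: no mode can remain unstable.** Fix an interval $[\xi_1,\xi_2]$ on which $h\ne0$, a compact interval $J$ of magnetic modes, and a small $\delta>0$. The window $[\xi_1,\xi_1+\delta]$ has length $\delta/\lambda$ in fast time. It therefore contains a unit interval $[s_0,s_0+1]$ on which $\int\Omega\,ds\le C/\delta$.

By Eq. (14), the integrating factors of Eq. (19) on this interval are bounded below, uniformly in $n$ and locally uniformly in the mode. Define
$$
\mu_0=F\,dK,\qquad \mu_{j+1}=\mu_j+S[\mu_j]\,dK .
$$
Each $\mu_j$ has bounded support. Induction in the analogue of Eq. (15) gives, for large $n$,
$$
Z(s)\ge \gamma_j\lambda^{2^j}\mu_j\qquad\text{for }\ s_0+1-2^{-j-1}\le s\le s_0+1,
$$
with $\gamma_j>0$ independent of $n$.

By Lemma 1 and compactness, some $S[\mu_j]$ is positive throughout $J$. There is thus a time $\xi_*$ in the window at which $X\ge c\lambda^N$ on $J$, with $c$ and $N$ independent of $n$.

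Since $\partial_s\log X\ge-\tilde L$, and $\int_J\log X\le\int_JX\le C$ at all times, we find
$$
\int_{\xi_*}^{\xi_2}\!\!\int_J\tilde L\,dK\,d\xi\ \ge\ \lambda\int_J\big[\log X(\xi_*)-\log X(\xi_2)\big]dK\ \ge\ -C_\delta\,\lambda\,(1+|\log\lambda|).
$$
The right side tends to zero. The omitted interval $[\xi_1,\xi_*]$ contributes $O(\delta^{1/2})$, by Eq. (14).

The kernel of $L$ is continuous and $O(k_3)$, so Eq. (21) lets us take $n\to\infty$. We then let $\delta\to0$. As $\xi_1$, $\xi_2$ and $J$ are arbitrary,
$$
L\big[e\,\delta_{(b,K_*)}\big]\ge0\quad\text{on all magnetic modes,}
\tag{23}
$$
for almost every time with $h\ne0$.

**Step 3: the mode is the lowest one.** Suppose that $|K_*|>k_0$. Take a magnetic mode $K$ with the sign of $K_*$ and with $k_0\le|K|<|K_*|$. Its third partner is a velocity mode, and Eq. (1) gives $c_1c_2=K(K_*-K)>0$. By Eq. (4), $L<0$ on this mode. This is the triad instability of Ref. [6], and it contradicts Eq. (23).

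Hence $|K_*|=k_0$ and $e=k_0|h|$. Equation (22) becomes $h'=\varepsilon_H-k_0^2h$, whose solution is Eq. (9). This proves (i).

**Step 4: the fluxes.** The balances outside and inside the sphere of radius $k$ are
$$
\Pi_H(k)=-\int_{|K|>k}\frac{F_b}{K}\,dK+\int_{|K|>k}KZ_b+\frac d{d\xi}\int_{|K|>k}\frac{Z_b}{K},
\tag{24}
$$
$$
\Pi(k)=\int_{|K|\le k}(F_u+F_b)\,dK-\int_{|K|\le k}\frac{\nu_i}{\eta}K^2Z-\frac d{d\xi}\int_{|K|\le k}Z .
\tag{25}
$$
For $k>k_0$, the last two terms of Eq. (24) tend to zero by (i). This proves (ii).

Under the hypotheses of (iii), $h$ has the sign of $\varepsilon_H$ for all $\xi>0$. For $k_0<k<k_-$,
$$
P_b(k)=\int_{|K|\le k}K^2Z_b+\frac d{d\xi}\int_{|K|\le k}Z_b\ \to\ k_0\big(k_0^2|h|+|h|'\big)=k_0|\varepsilon_H| .
$$
If $\nu/\eta$ is bounded, the velocity terms in Eq. (25) tend to zero. The magnetic terms have the limit just computed, for any $k>k_0$. This gives Eq. (12). ∎

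## III. Dynamo action and the large-scale field

The dynamo model of Ref. [4] assumes that steady fluxes may be used while the field grows. Theorem 1 gives the late stage of growth without this assumption. Let the initial energy be $o(1/\eta)$, so that $h_0=0$. Then, in the sense of part (i),
$$
\int E_b\,dK=\frac{|\varepsilon_H|}{2\eta k_0}\big(1-e^{-2\eta k_0^2t}\big)+o(1/\eta).
\tag{26}
$$
To leading order this energy lies at $k_0$, and is fully helical with the sign of $\varepsilon_H$.

During a small fixed fraction of the resistive time, the energy grows linearly at the rate $k_0|\varepsilon_H|$. This rate does not depend on $\eta$, on the renormalized parameters, or on the injected kinetic helicity. Equation (26) has the form of Brandenburg's saturation law [3]. The concentration at the lowest wavenumber, which is an input to that law, is here a consequence of the equations.

For purely mechanical forcing and a weak seed, we have $h\equiv0$. Parts (i) and (ii), and the expression for $P_b$ in Step 4, then show that $\Pi_H(k)$ and $P_b(k)$ both tend to zero at every fixed $k$. The helical transfers of Ref. [4] therefore cannot supply a finite net power to the large-scale field over a resistive time. This agrees with the bound of Ref. [8]. Our limit does not resolve energies that are $o(1/\eta)$, so an early exponential stage is neither established nor excluded.

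Simulations often remove the condensate by large-scale friction [7]. The backward flux survives this change.

**Corollary.** *Let $F_b\neq0$, and add a term $-DE$ to Eq. (3). Here $D\ge0$ is a fixed continuous function that vanishes for $k\ge k_D$, with $k_D<k_-$, and is positive at the modes $(b,\pm k_0)$. Assume Eq. (8), $\eta\to0$, $\eta/\tau\to0$, and bounded initial mass of $Z$. Then $2\eta E_b\to0$, and Eq. (11) holds for all $k>k_D$.*

*Proof.* The added term in Eq. (19) is $-(2\eta/\tau)DZ$, whose coefficient tends to zero. The energy balance gives $\int_0^\Xi d\xi\int DZ=O(\eta)$. It also bounds the variation of $h_n$, so we may take a pointwise limit $h$, which is continuous outside a countable set.

The derivations of Eqs. (21) and (23), and of $|K_*|=k_0$, are unchanged. Where $h\ne0$, the limit would thus have positive mass at a mode where $D>0$. This is impossible, so $h=0$ almost everywhere and $Z_b\to0$. Equation (24), which is unchanged for $k>k_D$, gives the flux. ∎

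In particular, within this theory the forward helicity flux vanishes at large magnetic Reynolds number, as suggested in Ref. [7].

## IV. Conclusions

We have determined the net fluxes of the first-order theory of helical MHD from its solutions, with no assumed spectra. In the limit (8) the results are as follows.

1. The flux of magnetic helicity is $-\varepsilon_H$ below the forcing band and zero above it.
2. The helicity condenses at the lowest wavenumber. The magnetic energy there follows Eqs. (9) and (10).
3. The large-scale magnetic field receives the power $k_0|\varepsilon_H|$. At bounded magnetic Prandtl number, the remaining power $\varepsilon-k_0|\varepsilon_H|$ cascades forward.
4. These limits are the same for all relaxation times of the form (2). In particular, they do not depend on the choice between the Kolmogorov and Alfvén time scales.

The proof gives no rate of convergence and no inertial-range exponents, and it does not split the net fluxes into the individual channels of Ref. [4]. It does not cover $\nu/\eta\to0$, or relaxation rates that depend on the evolving spectrum as in Ref. [2]. The corresponding statement for the MHD equations without closure is not proved here.

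## Appendix A: Bounds on the kernels

Let $k_{\min}$ and $k_{\max}$ be the extreme wavenumbers of a triad, and take $k_0=1$. The area is at most half the product of the two shorter sides, so $A^2/(k_1k_2k_3)\le k_{\min}/4$.

We claim that
$$
|c_i(K_1+K_2+K_3)|\le4k_ik_{\max}.
$$
For a magnetic mode this is clear, since $|c_i|=k_i$. For a velocity mode, $c_i=\pm(K_j-K_l)$, and the left side is at most
$$
|k_j^2-k_l^2|+k_i(k_j+k_l)\le2k_i(k_j+k_l).
$$
It follows that
$$
w|c_ic_j|\le C\,k_{\min}\,k_ik_j\,k_{\max}^{2-\sigma}.
\tag{A1}
$$

For given modes 1 and 3, the eigenvalue $K_2$ ranges over a set of length at most $4\min(k_1,k_3)$. Also $k_{\max}\le2\max(k_1,k_3)$. Hence
$$
\frac1{k_1^2k_3^2}\int w|c_1c_2|\,d2\le Ck_1\max(k_1,k_3)^{1-\sigma}\le Ck_1^{1-\sigma}\max(k_1,k_3).
\tag{A2}
$$
Similarly, Eq. (A1) gives $wc_1^2/(k_2^2k_3^2)\le Ck_1^3$.

These bounds are uniform in $k_N$. They imply Eq. (14), and they show that the kernel in Eq. (6) is $O(k_2+k_3)$ for compactly supported $\varphi$. The continuity statements follow from the continuity of $w$ by dominated convergence.

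## Appendix B: Proof of Lemma 2

Put $\kappa=(3-\sigma)/2$ and $r=k_3\ge1$. Choose $f$ equal to $k^{-\kappa}$ on $[\Lambda_1/2,2\Lambda_2]$ and supported in $[\Lambda_1/4,4\Lambda_2]$, with
$$
0\le f\le k^{-\kappa},\qquad |f'|\le Ck^{-\kappa-1}.
$$

**The general bound.** Outside $\mathcal N$ we have $k_1\le5r$. By Eq. (A2), this region contributes to $\Psi$ at most
$$
C\int_0^{5r}k^{2-2\kappa}\,k^{1-\sigma}\max(k,r)\,dk\le Cr^2
$$
in absolute value.

Inside $\mathcal N$, the coefficients $c_1,c_2$ are nonzero. Define
$$
G=\frac{w|c_1c_2|}{2r^2},\qquad y=\log\frac{|c_1|f_1X_2}{|c_2|f_2X_1}.
$$
After symmetrizing in modes 1 and 2, the integrand of $\Psi$ is
$$
\frac w{2r^2}\Big[c_1^2f_1^2\frac{X_2}{X_1}+c_2^2f_2^2\frac{X_1}{X_2}+c_1c_2(f_1^2+f_2^2)\Big]\ \ge\ G\big[f_1f_2\,y^2-(f_1-f_2)^2\big].
\tag{B1}
$$
We have used $2\cosh y\ge2+y^2$ and $c_1c_2\ge-|c_1c_2|$. The term $f_1f_2y^2$ is read as zero when $f_1f_2=0$.

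Write $k=(k_1+k_2)/2$ and $\delta=k_2-k_1$, so that $|\delta|\le r$. Equation (A1) gives $G\le Ck^{4-\sigma}/r$, while $|f_1-f_2|\le Crk^{-\kappa-1}$. Therefore
$$
\int G\,(f_1-f_2)^2\,d\delta\le Cr^2/k .
\tag{B2}
$$
Integration over the support of $f$ proves Eq. (17).

**Reduction for $r\le R$.** Take $\Lambda_1\ge100R$. Every contributing triad then lies in $\mathcal N$. We write $o(1)$ for quantities that tend to zero as $\Lambda_1/R\to\infty$, uniformly in all other variables.

If $K_1$ and $K_2$ have opposite signs, then $|K_1+K_2+K_3|\le2r$, and so $G\le Crk^{2-\sigma}$. By Eq. (B1), these triads contribute at least $-Cr^4\int_r^\infty k^{-3}dk\ge-Cr^2$.

By Eq. (B2), the triads with $k\notin[\Lambda_1,\Lambda_2]$ also contribute at least $-Cr^2$.

There remain the triads with equal signs and $\Lambda_1\le k\le\Lambda_2$. They split into at most four *channels*, according to that sign and the labels of modes 1 and 2. At least one channel is active.

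**One channel.** We have $16A^2=(4k^2-r^2)(r^2-\delta^2)$. To leading order, $(K_1+K_2+K_3)^2=4k^2$ and $|c_1c_2|=k^2$. Thus
$$
G=(1+o(1))\,\gamma\,k^{4-\sigma}\rho(\delta),\qquad \rho=\frac{r^2-\delta^2}{r^3},\qquad \int_{-r}^r\rho\,\delta^2\,d\delta=\frac{4r^2}{15}.
$$
Here $1/\gamma=2(a_1+a_2)$ if $\sigma>0$, and $1/\gamma=2(a_1+a_2+a_3)$ if $\sigma=0$.

The right side of Eq. (B1) is then
$$
\gamma\rho\Big[(1+o(1))\,ky^2-(1+o(1))\frac{\kappa^2\delta^2}k\Big]\ \ge\ \gamma\rho\Big[-2\kappa\,\delta\,y-(2\kappa^2+o(1))\frac{\delta^2}k\Big].
\tag{B3}
$$
The inequality follows from $ay^2\ge-2by-b^2/a$, with $b=\kappa\delta$.

From Eq. (1),
$$
\log\Big|\frac{c_1}{c_2}\Big|=\frac{n\delta+\beta}{k}+O(r^2/k^2),
$$
where the constants depend on the labels as follows:

- for two magnetic modes, $n=-1$ and $\beta=0$;
- for two velocity modes, $n=1$ and $\beta=0$;
- for different labels, $n=0$ and $\beta=\pm K_3$, independent of $\delta$.

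Also $\log(f_1/f_2)=\kappa\delta/k+O(r^2/k^2)$. We insert these expressions in $y$ and integrate Eq. (B3). The term with $\beta$ is odd in $\delta$ and drops out. The channel contributes at least
$$
-2\kappa\gamma\Big[I+(2\kappa+n+o(1))\frac{4r^2}{15}\,T\Big],
\tag{B4}
$$
where
$$
I=\int_{\Lambda_1}^{\Lambda_2}dk\int_{-r}^r\rho\,\delta\,\big[\ell_2(k+\delta/2)-\ell_1(k-\delta/2)\big]d\delta .
$$
Here $\ell_1,\ell_2$ denote $\log X$ for the labels and sign of the channel. They are locally integrable, since $X$ is locally integrable and locally bounded below.

On pairing $\delta$ with $-\delta$, the integral over $k$ telescopes:
$$
I=\int_0^r\rho\,\delta\Big[\int_{\Lambda_2-\delta/2}^{\Lambda_2+\delta/2}-\int_{\Lambda_1-\delta/2}^{\Lambda_1+\delta/2}\Big](\ell_1+\ell_2)\,dk\,d\delta
=\frac{4r^2}{15}\big(\langle\log X\rangle_{\Lambda_2}-\langle\log X\rangle_{\Lambda_1}\big).
$$
Each bracket $\langle\cdot\rangle_\Lambda$ is an average with respect to a probability density. This density is supported in $|k-\Lambda|\le r/2$, and is at most $2/r\le2$.

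By hypothesis, $\langle\log X\rangle_{\Lambda_1}\ge-m$. The inequality $\log X\le-5\log\Lambda_2+\Lambda_2^5X$ gives $\langle\log X\rangle_{\Lambda_2}\le-5T+2Y$. Hence the expression (B4) is at least
$$
\frac{8\kappa\gamma}{15}\,r^2\Big[(5-2\kappa-n-o(1))\,T-m-2Y\Big].
$$
Finally, $5-2\kappa-n=2+\sigma-n\ge1$. We choose $\Lambda_1$ so large that the term $o(1)$ is at most $1/2$ in absolute value. Summing over the channels and adding the terms of order $r^2$ gives Eq. (18). ∎

## References

1. U. Frisch, A. Pouquet, J. Léorat, and A. Mazure, J. Fluid Mech. **68**, 769 (1975).
2. A. Pouquet, U. Frisch, and J. Léorat, J. Fluid Mech. **77**, 321 (1976).
3. A. Brandenburg, Astrophys. J. **550**, 824 (2001).
4. M. K. Verma, *Energy fluxes in helical magnetohydrodynamics and dynamo action*, arXiv:nlin/0107069.
5. W.-C. Müller, S. K. Malapaka, and A. Busse, arXiv:1201.0717.
6. M. Linkmann, A. Berera, M. McKay, and J. Jäger, J. Fluid Mech. **791**, 61 (2016); arXiv:1508.05528.
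7. M. Linkmann and V. Dallas, arXiv:1702.04787.
8. G. Bermudez and A. Alexakis, Phys. Rev. Lett. **129**, 195101 (2022).
9. M. Irshad, K. Subramanian, and P. Bhat, arXiv:2607.02743.
10. M. A. Berger, Geophys. Astrophys. Fluid Dyn. **30**, 79 (1984).
11. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, and F. Weber, Arch. Ration. Mech. Anal. **237**, 103 (2020).
12. M. Escobedo and J. J. L. Velázquez, Mem. Amer. Math. Soc. **238**, no. 1124 (2015).
13. A. Soffer and M.-B. Tran, arXiv:1811.06951.
14. G. Staffilani and M.-B. Tran, arXiv:2605.10788.
15. F. Waleffe, Phys. Fluids A **4**, 350 (1992).
16. U. Frisch, M. Lesieur, and A. Brissaud, J. Fluid Mech. **65**, 145 (1974).
17. G. K. Batchelor, J. Fluid Mech. **5**, 113 (1959).
18. G. F. Carnevale, U. Frisch, and R. Salmon, J. Phys. A **14**, 1701 (1981).

**Table I.** Limiting fluxes for $\varepsilon_H\ne0$, in a steady state or during growth from a weak seed. The energy flux requires $\nu/\eta$ to be bounded above as well as below.

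| Range | Magnetic helicity flux $\Pi_H$ | Energy flux $\Pi$ |
|---|---|---|
| $k_0<k<k_-$ | $-\varepsilon_H$ | $-k_0\lvert\varepsilon_H\rvert$ |
| $k>k_+$ | $0$ | $\varepsilon-k_0\lvert\varepsilon_H\rvert$ |
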